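\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\Corr{\mathrm{Corr}}
\def\Inf{\mathrm{Inf}}
\def\one{\mathbf{1}}
\def\pc{\vec p_c}

\begin{document}

\title{From stability to chaos in last-passage percolation\\ with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider directed last-passage percolation across the cube $[0,n]^d$, with passage time $T$, and resample each weight with probability $t$. Ahlberg, Deijfen and Sfragara proved that the expected overlap of the old and new geodesics is at most $C\,\Var(T)/t$, under a condition that excludes bounded weights and Gaussian tails. They asked whether the condition can be removed. We prove the same bound, in every dimension, for every distribution of finite variance whose atom at the top of the support, if there is one, is subcritical for oriented percolation. The bound is false if that atom is supercritical. For light-tailed weights, including uniform and subcritical Bernoulli weights, we show moreover that $\Var(T)$ equals the time integral of the expected overlap up to constant factors. The proof uses a modification argument based on the Blackwell--Ferguson strategy for the Big Match.

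\vspace{0.3cm}
\noindent\emph{Keywords:} Last-passage percolation, geodesics, chaos, influences, oriented percolation.

\vspace{0.2cm}
\noindent AMS 2020 Subject Classification: 60K35.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

A random optimization problem is called chaotic if a small amount of noise changes most of the optimizer. For Gaussian disorder, Chatterjee~\cite{C14} connected chaos to fluctuations by an identity: the variance of the optimal value is the integral, over the strength of the noise, of the expected overlap between the original and the perturbed optimizer. The amount of noise at which chaos sets in has since been found for the top eigenvector of a Wigner matrix by Bordenave-Lugosi-Zhivotovskiy~\cite{BLZ20}, and for Brownian last-passage percolation by Ganguly-Hammond~\cite{GH24}.

For non-Gaussian weights, Ahlberg-Deijfen-Sfragara~\cite{ADS23,ADS24} replaced the identity by a formula in which a sum of influences plays the role of the overlap. In~\cite{ADS24} they deduced that last-passage percolation passes from stability to chaos when a fraction $\frac1n\Var(T)$ of the weights is resampled. Their comparison of influences with overlap requires, roughly speaking, a tail that is no lighter than exponential, and they raised the problem of removing this requirement. In this paper we remove it, with no loss in the bound, and show that the remaining obstruction is oriented percolation of maximal weights.

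\subsection{Model and results}

Let $d\ge2$, $V=[0,n]^d\cap\Z^d$ and $\mathbf n=(n,\dots,n)$. Let $\omega=(\omega_v)_{v\in V}$ be independent weights with distribution $F$ on $[0,\infty)$. Throughout, $F$ has finite and non-zero variance. All paths are directed, meaning that each step increases one coordinate by one. The weight of a set $\gamma$ of vertices is $\omega(\gamma)=\sum_{v\in\gamma}\omega_v$. With $\Gamma$ the set of paths from $0$ to $\mathbf n$, the {\bf passage time} is
$$
T=\max_{\gamma\in\Gamma}\omega(\gamma),
$$
and a maximizing path is a {\bf geodesic}.

To define the dynamics, take a copy $\omega'$ of $\omega$ and uniform variables $(U_v)_{v\in V}$ on $[0,1]$, all independent, and set for $t\in[0,1]$
\begin{equation}\label{dynamics}
\omega_v(t)=\omega_v\one_{\{U_v>t\}}+\omega_v'\one_{\{U_v\le t\}}.
\end{equation}
Write $T_t$ for the passage time of $\omega(t)$, and $\pi_t$ for the union of all its geodesics.

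The main theorem of~\cite{ADS24} has two hypotheses. One is the moment condition
\begin{equation}\label{moment}
\int_0^\infty\big(1-F(\sqrt x)\big)^{1/d}\,dx<\infty,
\end{equation}
and the other is that for some $c>0$
\begin{equation}\label{condvar}
\Var(\omega_v\mid\omega_v>k)>c\quad\text{for all }k\ge0.
\end{equation}
Condition~\eqref{condvar} fails for every bounded distribution, and also, for example, for Poisson weights and for weights with a Gaussian tail.

Let $b\in(0,\infty]$ be the supremum of the support of $F$, and let $\pc\in(0,1)$ be the critical probability of oriented site percolation on $\Z^d$. Our hypothesis is
\begin{equation}\label{perc}
\P(\omega_v=b)<\pc.
\end{equation}
It holds for every continuous distribution and for every unbounded distribution, and in particular whenever~\eqref{condvar} holds.

\begin{theorem}[From stability to chaos]\label{thm:main}
There is a constant $C=C(F,d)$ for which the following holds for all $n\ge1$ and $0<\alpha<\frac n{\Var(T)}$.
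\begin{itemize}
\item[(i)] {\bf Stability:} If $F$ satisfies~\eqref{moment} and $t\le\alpha\frac1n\Var(T)$, then
$$\Corr(T_0,T_t)\ge1-C\alpha.$$
\item[(ii)] {\bf Chaos:} If $F$ satisfies~\eqref{perc} and $t\ge\alpha\frac1n\Var(T)$, then
$$\E[|\pi_0\cap\pi_t|]\le C\frac n\alpha.$$
\end{itemize}
\end{theorem}

Part~(i) is due to~\cite{ADS24} and is included to display the whole transition. The new statement is part~(ii), which needs neither~\eqref{moment} nor~\eqref{condvar}. The only moment it uses is the second, without which the statement has no meaning. The threshold in~\eqref{perc} cannot be raised.

\begin{proposition}\label{prop:super}
If $\P(\omega_v=b)>\pc$, then there is $c>0$ such that $\E[|\pi_0\cap\pi_t|]\ge cn^d$ for all $n\ge1$ and $t\in[0,1]$. In particular, the conclusion of part~(ii) fails.
\end{proposition}

Part~(ii) follows from a version of Chatterjee's identity that holds up to constant factors. One half of it covers nearly optimal paths as well. For $R\ge0$, let $\pi_t^R$ be the union of all paths in $\Gamma$ whose weight at time $t$ is at least $T_t-R$, so that $\pi^0_t=\pi_t$. For the other half we assume that for some $z>0$
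\begin{equation}\label{tail}
\P(\omega_v\ge x+z)\le\tfrac12\,\P(\omega_v\ge x)\quad\text{for all }x\ge0.
\end{equation}
This holds for all bounded distributions, and for the Poisson, geometric and gamma distributions.

\begin{theorem}[Variance and overlap]\label{thm:formula}
Suppose that $F$ satisfies~\eqref{perc}. There is $C=C(F,d)$ such that for all $n\ge1$, $t\in[0,1]$ and $R\ge0$,
\begin{equation}\label{eq:lower}
\int_0^t\E[|\pi^R_0\cap\pi^R_s|]\,ds\le Ce^{CR}\,\E\big[(T_0-T_t)^2\big].
\end{equation}
If $F$ also satisfies~\eqref{tail}, then
\begin{equation}\label{eq:upper}
\E\big[(T_0-T_t)^2\big]\le C\int_0^t\E[|\pi_0\cap\pi_s|]\,ds.
\end{equation}
In particular, under both conditions and uniformly in $n$,
$$
\Var(T)\asymp\int_0^1\E[|\pi_0\cap\pi_s|]\,ds.
$$
\end{theorem}

\subsection{Discussion}

Like the theorem of~\cite{ADS24}, Theorem~\ref{thm:main} concerns passage times below the threshold and geodesics above it. Two conjectures in~\cite{ADS24} address the missing halves: the overlap should be of order $n$ for $t\ll\frac1n\Var(T)$, and the passage times should decorrelate for $t\gg\frac1n\Var(T)$. We prove neither. We do show that the first is equivalent to a weak form of the second, namely to the sharpness of the time scale in part~(i).

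\begin{corollary}\label{cor}
Suppose that $F$ satisfies~\eqref{moment} and~\eqref{perc}, and let $t_n^*=\frac1n\Var(T)$. Then $\E[|\pi_0|]=\Theta(n)$, and the following are equivalent.
\begin{itemize}
\item[(a)] $\E[|\pi_0\cap\pi_{t_n}|]=\Theta(n)$ for every sequence $t_n=o(t_n^*)$.
\item[(b)] $\limsup_{n\to\infty}\Corr(T_0,T_{\min\{\alpha t_n^*,1\}})<1$ for some $\alpha\in(0,\infty)$.
\end{itemize}
\end{corollary}

We also leave open whether part~(ii) holds when $\P(\omega_v=b)=\pc$.

The question about~\eqref{condvar} was motivated in~\cite{ADS24} by the bound $\Var(T)\le Cn/\log n$ of~\cite{C14,G12}, which is known for certain continuous distributions, many of which violate~\eqref{condvar}. Whenever that bound applies, Theorem~\ref{thm:main} gives $\E[|\pi_0\cap\pi_t|]\le Cn/(t\log n)$. Among later works, the closest is that of Nguyen~\cite{N26} on the chemical distance in Bernoulli percolation. It gives an analogue of part~(ii) for the intersection of all geodesics, with an additive polylogarithmic error, and uses that the distance is integer-valued. Ahlberg-Hillairet-Toropova~\cite{AHT26} study noise sensitivity in the planar model with geometric weights. The linear bound on the union of the geodesics in Corollary~\ref{cor} has a counterpart in first-passage percolation, due to Nakajima~\cite{N19}.

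Let us describe the difficulty. Without~\eqref{condvar}, a vertex that lies on a geodesic only because its weight is large may have little or no influence. Bounds for greedy lattice animals control the proportion of such vertices along a whole path. In the chaotic regime, however, $\pi_0\cap\pi_t$ is a vanishing fraction of a path, and these bounds do not prevent it from consisting of such vertices only.

We therefore follow the geodesic forward from a vertex $v$, find a vertex of small weight, and raise that weight. Modification arguments of this kind go back to van den Berg-Kesten~\cite{BK93}. Here the modified vertex may be far from $v$, and if we took the first one of small weight, a configuration could have unboundedly many preimages. We choose instead by a randomized rule that must commit to a vertex before seeing its weight. The rule is adapted from the strategy of Blackwell-Ferguson~\cite{BF68} for the stochastic game known as the Big Match. The modification fails to help if a competing path rejoins the geodesic far from $v$ but before the raised vertex. In that case a long stretch of large weights is redundant, and the BK inequality shows that this is rare.\medskip

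\noindent{\bf Outline of the paper.} Section~\ref{sec:cov} recalls the covariance formula. Section~\ref{sec:light} constructs the stopping rule and treats competing paths. Section~\ref{sec:inf} compares the total influence with the overlap, and Section~\ref{sec:proofs} deduces the two theorems and the corollary. Proposition~\ref{prop:super} is proved in the appendix. Constants $C$ depend only on $F$ and $d$, and may change from line to line.

\section{The covariance formula}\label{sec:cov}

For square-integrable functions $f,g$ on $[0,\infty)^V$, define
$$
\langle f,g\rangle_t=\E\big[f(\omega(0))\,g(\omega(t))\big],\qquad\|f\|_t^2=\langle f,f\rangle_t.
$$
Let $\E_B$ be the operator that integrates out the weights in $B\subseteq V$, and write $\E_v=\E_{\{v\}}$. The Hoeffding decomposition of $f$ is the orthogonal sum $f=\sum_{S\subseteq V}f_S$, where $f_S=\E_{V\setminus S}\prod_{v\in S}(1-\E_v)f$. Conditioning on the set of resampled vertices gives
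\begin{equation}\label{hoeffding}
\langle f,g\rangle_t=\sum_{S\subseteq V}(1-t)^{|S|}\,\E[f_Sg_S].
\end{equation}
We shall use the following standard properties.
\begin{itemize}
\item[(N1)] The form is symmetric and positive semidefinite, so the Cauchy--Schwarz and triangle inequalities hold. If $0\le f\le g$, then $\|f\|_t\le\|g\|_t$.
\item[(N2)] The quantity $\|f\|_t$ is non-increasing in $t$, and $\|\E_Bf\|_t\le\|f\|_t$.
\item[(N3)] The quantity $\E[f(\omega(0))f(\omega(t))]$ does not decrease if a fixed set $B$ of vertices is exempted from resampling, since this replaces $|S|$ by $|S\setminus B|$ in~\eqref{hoeffding}.
\end{itemize}
By (N2), $\E[|\pi_0^R\cap\pi_t^R|]$ is non-increasing in $t$.

Let $T^{v\to x}$ be the passage time when the weight at $v$ is set to $x$, and let $D_v^xT=T^{v\to x}-\E_vT$. Following~\cite{ADS23,ADS24}, define the {\bf co-influence} of $v$ and the total co-influence by
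$$
\Inf_v(t)=\int\|D_v^xT\|_t^2\,dF(x),\qquad I(t)=\sum_{v\in V}\Inf_v(t).
$$
Both are non-increasing in $t$. Conditioning on whether $v$ is resampled shows that
\begin{equation}\label{infnorm}
(1-t)\,\Inf_v(t)=\|T-\E_vT\|_t^2=\sum_{S\ni v}(1-t)^{|S|}\,\E[T_S^2].
\end{equation}
Hence $I(t)=-\frac d{dt}\|T\|_t^2$ for $t<1$, which is the covariance formula of~\cite{ADS23}:
\begin{equation}\label{cov}
\tfrac12\,\E\big[(T_0-T_t)^2\big]=\Var(T)\big(1-\Corr(T_0,T_t)\big)=\int_0^tI(s)\,ds.
\end{equation}

As in~\cite{ADS24}, let $k_v$ be the least non-negative weight at $v$ that puts $v$ on a geodesic. It is a function of the other weights. The vertex $v$ is on some geodesic if and only if $\omega_v\ge k_v$, and it is on all of them if $\omega_v>k_v$. We work with the non-negative function
$$
\nabla_v:=T-T^{v\to0}=(\omega_v-k_v)_+.
$$
With $G(k)=\int(x-k)_+\,dF(x)$, we have $\E_v\nabla_v=G(k_v)$.

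\begin{lemma}\label{lem:grad}
For all $v\in V$ and $t\in[0,1]$,
$$
(1-t)\,\Inf_v(t)\le\|\nabla_v\|_t^2\le C\,\Inf_v(t).
$$
\end{lemma}

\begin{proof}
We have $\nabla_v=(T-\E_vT)+G(k_v)$, and the two terms are orthogonal by~\eqref{hoeffding}. In view of~\eqref{infnorm}, it remains to show that $\|G(k_v)\|_t^2\le C\,\Inf_v(t)$. Take any $a$ with $0<F(a)<1$, so that $G(a)>0$. Then
\begin{align*}
-\int_{[0,a]}D_v^xT\,dF(x)&=\int_{[0,a]}\int_{(a,\infty)}\big[(y-k_v)_+-(x-k_v)_+\big]\,dF(y)\,dF(x)\\
&\ge F(a)\,G(\max\{k_v,a\})\ \ge\ F(a)\frac{G(a)}{G(0)}\,G(k_v),
\end{align*}
where the contribution of $y\le a$ has cancelled by symmetry. By (N1) and Jensen's inequality, $\|G(k_v)\|_t\le C\int\|D_v^xT\|_t\,dF(x)\le C\,\Inf_v(t)^{1/2}$.
\end{proof}

\section{Finding a light vertex}\label{sec:light}

In this section we assume~\eqref{perc}. Fix $a\ge0$ and $\delta>0$ such that
$$
p:=\P(\omega_v>a)<\pc\qquad\text{and}\qquad q:=\P(\omega_v>a+2\delta)>0.
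$$
A vertex is {\bf light} if its weight is at most $a$, and {\bf heavy} otherwise. Given an integer $K\ge1$, call a path with $j$ vertices {\bf rich} if at most $4K+j/K$ of them are light.

\begin{lemma}\label{lem:rich}
There are $K\ge1$ and $c_0>0$ such that, for all $v$ and $j$, the probability that a rich path with $j$ vertices starts at $v$ is at most $Ce^{-2c_0j}$.
\end{lemma}

\begin{proof}
This is the usual sprinkling argument. Fix $p'\in(p,\pc)$. Declare every heavy vertex open, and every light vertex open independently with probability $\rho=(p'-p)/(1-p)$. The open vertices have density $p'$. By exponential decay in subcritical oriented percolation~\cite{AB87,M86}, there is $c_0>0$ such that an open path with $j$ vertices starts at $v$ with probability at most $Ce^{-3c_0j}$. Given the weights, a rich path is open with probability at least $\rho^{4K+j/K}$. It suffices to choose $K$ with $\rho^{1/K}\ge e^{-c_0}$.
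\end{proof}

We fix these $K$ and $c_0$, and define $t_0\in(0,1)$ and $\theta>0$ by
\begin{equation}\label{constants}
1-t_0=e^{-c_0},\qquad\frac{4K+2}q\,e^{-\theta\delta}=\frac14.
\end{equation}
Let $T^{[v]}$ be the largest weight of a path in $\Gamma$ through $v$. In place of the indicator that $v$ is on a geodesic, we shall estimate the larger function
$$
f_v=\exp\big(-\theta\,(T-T^{[v]})\big)\in(0,1].
$$

\subsection{The stopping rule}

Among the paths of maximal weight between two given vertices, call {\bf preferred} the one whose sequence of steps is lexicographically first. Every subpath of a preferred path is preferred, as otherwise it could be replaced by a heavier or an earlier one. A preferred path remains preferred when the weight of one of its vertices $u$ is increased, since the new maximizers are the old maximizers through $u$.

Fix $v\in V$, and let $v=v_0,v_1,\dots,v_m=\mathbf n$ be the preferred path from $v$ to $\mathbf n$. It is part of a path in $\Gamma$ of weight $T^{[v]}$, so
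\begin{equation}\label{forward}
T^{[v_j]}\ge T^{[v]}\quad\text{and}\quad f_{v_j}\ge f_v\qquad\text{for }0\le j\le m.
\end{equation}
We walk along this path with a counter, whose value on arrival at $v_j$ is $Z_j$:
$$
Z_0=4K^2,\qquad Z_{j+1}=\begin{cases}Z_j+1&\text{if $v_j$ is heavy},\\ Z_j-K&\text{if $v_j$ is light}.\end{cases}
$$
On arrival at $v_j$ we stop with probability $h(Z_j)$, where $h(z)=K^2/z^2$ for $z>K$ and $h(z)=1$ for $z\le K$. Thus the probabilities of reaching $v_j$ and of stopping there are
$$
s_j=\prod_{i<j}\big(1-h(Z_i)\big)\qquad\text{and}\qquad\kappa_{v,v_j}=s_j\,h(Z_j).
$$
Set $\kappa_{v,u}=0$ for $u$ off the path. These quantities are functions of the weights, and $\sum_u\kappa_{v,u}\le1$.

\begin{lemma}\label{lem:stop}
The following hold for every configuration.
\begin{itemize}
\item[(a)] If $\kappa_{v,u}>0$, then increasing $\omega_u$ does not change $\kappa_{v,u}$.
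\item[(b)] If $s_j>0$, then $Z_j\ge1$ and the path $(v_0,\dots,v_{j-1})$ is rich.
\item[(c)] If $s_m=0$, then $\sum_{u\ \mathrm{light}}\kappa_{v,u}\ge1/(4K+2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), we have $u=v_j$ for some $j$. The preferred path does not change, and $Z_0,\dots,Z_j$ depend only on the weights before $v_j$.

In (b), we have $Z_i>K$ for all $i<j$, so $Z_j\ge1$. If $\ell$ of the vertices $v_0,\dots,v_{j-1}$ are light, then $1\le Z_j\le4K^2+j-K\ell$, which gives the claim.

For (c), put $\Phi_j=s_j/Z_j$ if $s_j>0$, and $\Phi_j=0$ otherwise. Suppose that $s_j>0$, and let $z=Z_j\ge1$. If $v_j$ is heavy, then
$$
\Phi_{j+1}-\Phi_j\le s_j\Big(\frac1{z+1}-\frac1z\Big)\le-\frac{s_j}{2z^2}\le-\frac{\kappa_{v,v_j}}{2K^2}.
$$
If $v_j$ is light and $z>K$, then
$$
\Phi_{j+1}-\Phi_j=s_j\Big(\frac{1-K^2/z^2}{z-K}-\frac1z\Big)=\frac{s_jK}{z^2}=\frac{\kappa_{v,v_j}}K.
$$
If $v_j$ is light and $z\le K$, then $\Phi_{j+1}=0$ and the increment is negative. Let $\lambda$ be the sum in (c). Since $s_m=0$, we have $\sum_u\kappa_{v,u}=1$ and $\Phi_m=0$. Adding up the increments gives
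$$
-\frac1{4K^2}\le\frac\lambda K-\frac{1-\lambda}{2K^2},
$$
that is, $\lambda\ge1/(4K+2)$.
\end{proof}

\subsection{Competing paths}

Let $L\ge1$ be an integer. We say that $v$ is {\bf bypassed} if there are an index $j\in[L,m]$ with $s_j>0$ and a path $\gamma\in\Gamma$ such that
$$
v_j\in\gamma,\qquad v_0,\dots,v_{j-1}\notin\gamma,\qquad\omega(\gamma)\ge T^{[v]}-\delta.
$$
Denote this event by $A_v$. A vertex that is not bypassed is {\bf regular}. By considering the first of $v_0,\dots,v_j$ that lies on $\gamma$, we see that a regular vertex has the following property.
\begin{itemize}
\item[(R)] If $s_j>0$, and $\gamma\in\Gamma$ contains $v_j$ and has weight at least $T^{[v]}-\delta$, then $\gamma$ contains $v_i$ for some $i\le\min\{j,L-1\}$.
\end{itemize}

The next lemma shows that bypassed vertices account for a small proportion of the overlap, however small the overlap itself may be.

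\begin{lemma}\label{lem:bypass}
There is $L=L(F,d)$ such that for all $n\ge1$ and $t\le t_0$,
$$
\sum_{v\in V}\|f_v\one_{A_v}\|_t^2\le\frac1{16}\sum_{v\in V}\|f_v\|_t^2.
$$
\end{lemma}

\begin{proof}
Fix $v\le w$ in $V$, in the coordinatewise order, and let $j=|w-v|_1$ and $B=\{u:v\le u\le w\}$. Any path in $\Gamma$ through $w$ intersects $B$ in a path from some vertex $x\in B$ to $w$. For each $x$ that can arise in this way, define:
\begin{itemize}
\item $W$, the largest weight of a path from $x$ to $w$;
\item $Y$, the largest weight of a path from $x$ to $w$ that is disjoint from some rich path in $B$ with $j$ vertices starting at $v$;
\item $Q$, the largest value of $\omega(\gamma\setminus B)$ over $\gamma\in\Gamma$ that enter $B$ at $x$ and contain $w$;
\item $Q'$, the largest weight of a path in $\Gamma$ that avoids $B$.
\end{itemize}
A maximum over the empty set is $-\infty$. Put $\tau=(Q'-Q)_+$. Then $W$ and $Y$ depend only on the weights in $B$, and $\tau$ only on the weights outside $B$. Let $\psi(y)=\min\{1,e^{\theta y}\}$, with $\psi(-\infty)=0$.

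We begin with two pointwise bounds. Suppose that $v$ is bypassed, with $v_j=w$, by a path $\gamma$ that enters $B$ at $x$. By Lemma~\ref{lem:stop}(b), we have $Y\ge\omega(\gamma\cap B)\ge0$, and so $T-\omega(\gamma)\ge(\tau-Y)_+$. Since $T^{[v]}\le\omega(\gamma)+\delta$, in this situation
\begin{equation}\label{by1}
f_v\le e^{\theta\delta}\,\psi(Y-\tau).
\end{equation}
Secondly, every configuration satisfies
\begin{equation}\label{by2}
\psi(W-\tau)\le\sum_{u\in B}f_u.
\end{equation}
Indeed, if a geodesic meets $B$, then the right-hand side is at least $1$. Otherwise $T=Q'$, and $T^{[w]}\ge Q+W$ gives $f_w\ge\psi(W-\tau)$.

Next we show that
\begin{equation}\label{by3}
\|\psi(Y-\tau)\|_t^2\le Ce^{-c_0j}\,\|\psi(W-\tau)\|_t^2.
\end{equation}
Let $\tau_0$ and $\tau_t$ be the values of $\tau$ at times $0$ and $t$, and put $\phi(y)=\psi(y-\tau_0)\psi(y-\tau_t)$. This random function is non-negative, non-decreasing, zero at $-\infty$, and independent of the weights in $B$. By (N3),
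$$
\|\psi(Y-\tau)\|_t^2\le\E[\phi(Y)],
$$
where $Y$, and below $W$, is evaluated at time $0$.

The BK inequality states that, under a product measure, the probability that two events are certified by disjoint sets of coordinates is at most the product of their probabilities; see~\cite{BK85}, and~\cite{AGH18} for real-valued coordinates. For $y\in\R$, on the event $\{Y\ge y\}$ there are disjoint certificates for $\{W\ge y\}$ and for the existence of a rich path with $j$ vertices from $v$. So $\P(Y\ge y)\le Ce^{-2c_0j}\,\P(W\ge y)$ by Lemma~\ref{lem:rich}. Conditioning on $\phi$ and integrating against $d\phi(y)$, we get
$$
\E[\phi(Y)]\le Ce^{-2c_0j}\,\E[\phi(W)].
$$
Finally, condition on $\omega(0)$ and on $\tau_t$. With probability at least $(1-t)^{j+1}\ge e^{-c_0(j+1)}$, no vertex of the time-$0$ preferred path from $x$ to $w$ is resampled. In that case $W$ is at least as large at time $t$ as at time $0$. Hence
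$$
e^{-c_0(j+1)}\,\E[\phi(W)]\le\|\psi(W-\tau)\|_t^2.
$$
The last three displays prove~\eqref{by3}.

For given $v$ and $j$ there are at most $(j+1)^{2d}$ pairs $(w,x)$. By~\eqref{by1}--\eqref{by3} and (N1),
$$
\|f_v\one_{A_v}\|_t\le Ce^{\theta\delta}\sum_{j\ge L}(j+1)^{2d}e^{-c_0j/2}\sum_{u\in V\cap(v+[0,j]^d)}\|f_u\|_t.
$$
The triangle inequality in $\ell^2(V)$ now gives
$$
\Big(\sum_v\|f_v\one_{A_v}\|_t^2\Big)^{1/2}\le Ce^{\theta\delta}\sum_{j\ge L}(j+1)^{3d}e^{-c_0j/2}\,\Big(\sum_u\|f_u\|_t^2\Big)^{1/2}.
$$
Neither $C$ nor $\theta$ depends on $L$, so the prefactor is at most $1/4$ for large $L$.
\end{proof}

We fix this $L$ from now on. Our last preparation says that the walks started at regular vertices do not accumulate anywhere.

\begin{lemma}\label{lem:load}
For every configuration and every $u\in V$, we have $\sum_{v\ \mathrm{regular}}\kappa_{v,u}\le C$.
\end{lemma}

\begin{proof}
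The vertices $v\le u$ with $|u-v|_1<L$ contribute at most $L^d$. Let $\mathcal V$ be the set of all other regular $v$ with $\kappa_{v,u}>0$, and let $\gamma$ be the preferred path from $0$ to $u$.

Take $v\in\mathcal V$, with $u=v_j$. The path $\gamma$ extends to a path in $\Gamma$ of weight $T^{[u]}$, which is at least $T^{[v]}$ by~\eqref{forward}. By (R), $\gamma$ contains $v_i$ for some $i<L$. Both $\gamma$ and the walk from $v$ then follow the preferred path from $v_i$ to $u$. In particular, $(v_L,\dots,v_j)$ is a final segment of $\gamma$. Thus $v_L$ is determined by $|v|_1$, and at most $d^L$ vertices of $\mathcal V$ share a value of $|v|_1$.

For an integer $z\ge1$, let $\mathcal V_z$ consist of those $v\in\mathcal V$ whose counter equals $z$ on arrival at $u$. By Lemma~\ref{lem:stop}(b), these sets cover $\mathcal V$. Suppose that $v,v'\in\mathcal V_z$ and $|v|_1<|v'|_1$. The walk from $v$ passes through $v'_L$, and from there to $u$ the two counters have the same increments. Since they agree at $u$, they agree at $v'_L$, where the counter of $v'$ is at most $4K^2+L$. So the walk from $v$, if it reaches $v_L'$, stops there with probability at least $\varepsilon:=h(4K^2+L)$.

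List the distinct values of $|v|_1$ on $\mathcal V_z$ in decreasing order. A walk started from the $r$th value meets at least $r-2$ such stopping opportunities strictly before $u$. Therefore
$$
\sum_{v\in\mathcal V_z}\kappa_{v,u}\le d^Lh(z)\sum_{r\ge1}(1-\varepsilon)^{(r-2)_+}=d^L\big(1+\varepsilon^{-1}\big)h(z).
$$
The lemma follows because $\sum_{z\ge1}h(z)\le2K$.
\end{proof}

\section{Bounding the influence}\label{sec:inf}

We first prove the lower bound on $I(t)$, keeping assumption~\eqref{perc} and the notation of Section~\ref{sec:light}. Let $B_v=V\cap(v+[0,L)^d)$, and let $M_v$ be the event that every path in $\Gamma$ that avoids $B_v$ has weight at most $T-\delta$. This event is controlled by the co-influences.

\begin{lemma}\label{lem:margin}
For all $t\in[0,1]$, we have $\sum_{v\in V}\|\one_{M_v}\|_t^2\le C\,I(t)$.
\end{lemma}

\begin{proof}
Enumerate $B_v$ as $u_1,\dots,u_r$, where $r\le L^d$. Fix $\omega\in M_v$. Replace the weights at $u_1,\dots,u_r$ one at a time by fresh independent samples, and let $\omega^{(i)}$ be the configuration after $i$ replacements. With probability $F(a)^r$ all of $B_v$ is light in $\omega^{(r)}$. Suppose that this happens.

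If $T(\omega^{(r)})\le T(\omega)-\delta$, then telescoping gives $\sum_i\nabla_{u_i}(\omega^{(i-1)})\ge\delta$. Otherwise, by the definition of $M_v$, every geodesic of $\omega^{(r)}$ meets $B_v$. Then $k_{u_i}(\omega^{(r)})\le a$ for some $i$, and so $(\E_{u_i}\nabla_{u_i})(\omega^{(r)})\ge G(a)$. Averaging over the fresh samples yields
$$
F(a)^r\,\one_{M_v}\le\sum_{i=1}^r\Big(\frac1\delta\,\E_{\{u_1,\dots,u_{i-1}\}}\nabla_{u_i}+\frac1{G(a)}\,\E_{B_v}\nabla_{u_i}\Big).
$$
By (N1) and (N2), $\|\one_{M_v}\|_t^2\le C\sum_{u\in B_v}\|\nabla_u\|_t^2$. Now sum over $v$ and apply Lemma~\ref{lem:grad}.
\end{proof}

The following deterministic lemma describes the effect of raising the weight at the stopping point.

\begin{lemma}\label{lem:raise}
Suppose that $v$ is regular and $\kappa_{v,u}>0$ in the configuration $\omega$. Let $\hat\omega$ be obtained by increasing $\omega_u$ by an amount $y\ge2\delta$. Then
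$$
f_v(\omega)\le e^{-\theta\delta}f_v(\hat\omega)+\one_{M_v}(\hat\omega).
$$
\end{lemma}

\begin{proof}
Since $u$ lies on a heaviest path through $v$, we have $T^{[v]}(\hat\omega)=T^{[v]}(\omega)+y$. If $T(\hat\omega)\le T(\omega)+\delta$, then $T-T^{[v]}$ has dropped by at least $\delta$, so $f_v(\omega)\le e^{-\theta\delta}f_v(\hat\omega)$.

Suppose instead that $T(\hat\omega)>T(\omega)+\delta$, and let $\gamma\in\Gamma$ avoid $B_v$. If $u\notin\gamma$, then $\hat\omega(\gamma)\le T(\omega)<T(\hat\omega)-\delta$. If $u\in\gamma$, then (R) gives $\omega(\gamma)<T^{[v]}(\omega)-\delta$, and hence
$$
\hat\omega(\gamma)<T^{[v]}(\hat\omega)-\delta\le T(\hat\omega)-\delta.
$$
Thus $\hat\omega\in M_v$, and the claim holds because $f_v\le1$.
\end{proof}

We come to the main estimate of the paper.

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that $F$ satisfies~\eqref{perc}. For all $n\ge1$ and $t\le t_0$, we have $\sum_{v\in V}\|f_v\|_t^2\le C\,I(t)$. In particular, for such $t$ and all $R\ge0$,
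\begin{equation}\label{pointwise}
\E[|\pi_0^R\cap\pi_t^R|]\le Ce^{2\theta R}\,I(t).
\end{equation}
\end{proposition}

\begin{proof}
The second claim follows from the first, since $f_v(\omega(s))\ge e^{-\theta R}$ when $v\in\pi^R_s$. Write $X=(\sum_v\|f_v\|_t^2)^{1/2}$, which is finite. By Cauchy--Schwarz and Lemmas~\ref{lem:bypass} and~\ref{lem:margin},
\begin{equation}\label{cs}
\sum_v\langle f_v\one_{A_v},f_v\rangle_t\le\tfrac14X^2,\qquad\sum_v\langle\one_{M_v},f_v\rangle_t\le CX\,I(t)^{1/2}.
\end{equation}

If $v$ is regular and $s_m>0$, then (R) applies to every path in $\Gamma$ of weight at least $T^{[v]}-\delta$, because $v_m=\mathbf n$. In that case $M_v$ occurs. Together with Lemma~\ref{lem:stop}(c), this gives
$$
1\le\one_{A_v}+\one_{M_v}+(4K+2)\sum_u\one_{A_v^c}\,\kappa_{v,u}\,\one_{\{\omega_u\le a\}}.
$$
Evaluate this at time $0$, multiply by $f_v(\omega(0))f_v(\omega(t))$, take expectations and sum over $v$. Let $\xi$ have distribution $F$ and be independent of everything else. Using~\eqref{cs} and $f_v\le1$, we obtain
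\begin{equation}\label{split}
X^2\le\tfrac14X^2+CX\,I(t)^{1/2}+\frac{4K+2}q\,\Sigma,
\end{equation}
where
$$
\Sigma=\sum_{u,v}\E\Big[\one_{\{\omega_u\le a,\ \xi>a+2\delta\}}\,\big(\one_{A_v^c}\kappa_{v,u}f_v\big)(\omega(0))\,f_v(\omega(t))\Big].
$$

For $u\in V$, let $\omega^u(\cdot)$ be the process defined by~\eqref{dynamics} with $\xi$ in place of $\omega_u$. It has the same law as $\omega(\cdot)$. On the event $\{\omega_u\le a,\ \xi>a+2\delta\}$, the configuration $\omega^u(t)$ either equals $\omega(t)$ or arises from it by raising the weight at $u$ to $\xi$. This does not decrease $T^{[v]}$, and it increases $T$ by at most $(\xi-k_u(\omega(t)))_+$. As $f_v\le1$ and $e^{-x}\ge1-x$, it follows that
$$
f_v(\omega(t))\le f_v(\omega^u(t))+\theta\,\big(\xi-k_u(\omega(t))\big)_+.
$$
Accordingly $\Sigma\le\Sigma_1+\Sigma_2$, with one sum for each term on the right.

In $\Sigma_1$ we apply Lemmas~\ref{lem:stop}(a) and~\ref{lem:raise} with $\hat\omega=\omega^u(0)$, and then drop the indicators. This gives
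\begin{align*}
\Sigma_1&\le\sum_{u,v}\E\Big[\big(\kappa_{v,u}\,(e^{-\theta\delta}f_v+\one_{M_v})\big)(\omega^u(0))\,f_v(\omega^u(t))\Big]\\
&=\sum_v\Big\langle\sum_u\kappa_{v,u}\,(e^{-\theta\delta}f_v+\one_{M_v}),\,f_v\Big\rangle_t\ \le\ e^{-\theta\delta}X^2+CX\,I(t)^{1/2},
\end{align*}
where the last step uses $\sum_u\kappa_{v,u}\le1$ and~\eqref{cs}.

In $\Sigma_2$ we drop the first indicator and integrate over $\xi$. By~\eqref{forward} and Lemma~\ref{lem:load}, we have $\sum_v\one_{A_v^c}\kappa_{v,u}f_v\le Cf_u$. Hence, by Cauchy--Schwarz, (N2) and Lemma~\ref{lem:grad},
$$
\Sigma_2\le C\sum_u\langle f_u,\E_u\nabla_u\rangle_t\le CX\,I(t)^{1/2}.
$$

Substituting into~\eqref{split} and recalling the choice of $\theta$ in~\eqref{constants}, we find that $X^2\le\frac12X^2+CX\,I(t)^{1/2}$. Thus $X^2\le C\,I(t)$.
\end{proof}

The bounds in the opposite direction do not need~\eqref{perc}. We use Martin's bound for greedy lattice animals~\cite[Theorem 2.3]{M02}. It implies that for i.i.d.\ non-negative variables $(\eta_v)$,
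\begin{equation}\label{martin}
\E\Big[\max_{\gamma\in\Gamma}\sum_{v\in\gamma}\eta_v\Big]\le C_d\,n\int_0^\infty\P(\eta_v>x)^{1/d}\,dx,
\end{equation}
where $C_d$ depends only on $d$. Part~(a) of the next lemma is from~\cite{ADS24}.

\begin{lemma}[Upper bounds]\label{lem:upper}
Let $n\ge1$ and $t\le1/2$.
\begin{itemize}
\item[(a)] Under~\eqref{moment}, we have $I(0)\le Cn$.
\item[(b)] Under~\eqref{moment}, for every $\varepsilon>0$ there is $C_\varepsilon$, independent of $n$ and $t$, such that $I(t)\le C_\varepsilon\,\E[|\pi_0\cap\pi_t|]+\varepsilon n$.
\item[(c)] Under~\eqref{tail}, we have $I(t)\le C\,\E[|\pi_0\cap\pi_t|]$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grad}, $I(t)\le2\sum_v\|\nabla_v\|_t^2$. We have $\nabla_v\le\omega_v$, and $\nabla_v=0$ unless $v$ is on every geodesic. So (a) follows from~\eqref{martin} with $\eta_v=\omega_v^2$.

For (b), note that $\nabla_v\le y\one_{\{\omega_v\ge k_v\}}+\nabla_v\one_{\{\omega_v>y\}}$ for every $y>0$. By (N1) and (N2),
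$$
I(t)\le4y^2\,\E[|\pi_0\cap\pi_t|]+4\,\E\Big[\max_{\gamma\in\Gamma}\sum_{v\in\gamma}\omega_v^2\one_{\{\omega_v>y\}}\Big].
$$
By~\eqref{martin},~\eqref{moment} and dominated convergence, the last term is at most $\varepsilon n$ for large $y$.

For (c), write $\bar F(x)=\P(\omega_v\ge x)$. Let $k$ and $k'$ be the values of $k_v$ at times $0$ and $t$. For integers $i\ge0$, condition~\eqref{tail} gives
\begin{align*}
\|\one_{\{\omega_v\ge k_v+iz\}}\|_t^2&=\E\big[(1-t)\bar F(\max\{k,k'\}+iz)+t\,\bar F(k+iz)\bar F(k'+iz)\big]\\
&\le2^{-i}\,\P(v\in\pi_0\cap\pi_t).
\end{align*}
Since $\nabla_v\le z\sum_{i\ge0}\one_{\{\omega_v\ge k_v+iz\}}$, the triangle inequality shows that $\|\nabla_v\|_t^2\le C\,\P(v\in\pi_0\cap\pi_t)$. It remains to sum over $v$.
\end{proof}

\section{From stability to chaos}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:formula}}

Since the expected overlap is non-increasing in time,~\eqref{pointwise} gives for every $t\in[0,1]$
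$$
\int_0^t\E[|\pi_0^R\cap\pi_s^R|]\,ds\le\frac1{t_0}\int_0^{t_0t}\E[|\pi_0^R\cap\pi_s^R|]\,ds\le Ce^{2\theta R}\int_0^tI(s)\,ds.
$$
By~\eqref{cov}, this is~\eqref{eq:lower}. Similarly, under~\eqref{tail}, the monotonicity of $I$ and Lemma~\ref{lem:upper}(c) give
$$
\int_0^tI(s)\,ds\le2\int_0^{t/2}I(s)\,ds\le C\int_0^t\E[|\pi_0\cap\pi_s|]\,ds,
$$
which is~\eqref{eq:upper}. The last statement is the case $t=1$, as $\E[(T_0-T_1)^2]=2\Var(T)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For part~(i), equation~\eqref{cov} and Lemma~\ref{lem:upper}(a) give
$$
1-\Corr(T_0,T_t)\le\frac{t\,I(0)}{\Var(T)}\le\frac{Ctn}{\Var(T)}\le C\alpha.
$$
For part~(ii), monotonicity and~\eqref{eq:lower} with $R=0$ give
$$
t\,\E[|\pi_0\cap\pi_t|]\le\int_0^1\E[|\pi_0\cap\pi_s|]\,ds\le C\,\Var(T).
$$
For $t\ge\alpha\frac1n\Var(T)$ we conclude that $\E[|\pi_0\cap\pi_t|]\le Cn/\alpha$. \qed

\subsection{Proof of Corollary~\ref{cor}}

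By~\eqref{pointwise} at $t=0$ and Lemma~\ref{lem:upper}(a), we have $dn+1\le\E[|\pi_0|]\le Cn$. This proves the first claim, and shows that the upper bound in (a) always holds. Also $\Var(T)\le I(0)\le Cn$, so the sequence $t_n^*$ is bounded.

Assume (a). Then there is $\varepsilon>0$ such that $\varepsilon t_n^*\le1$ and $\E[|\pi_0\cap\pi_{\varepsilon t_n^*}|]\ge\varepsilon n$ for all large $n$. Indeed, otherwise the second inequality would fail for $\varepsilon=1/i$ and $n=n_i$, for all large $i$ and some increasing sequence $(n_i)$. Taking $t_{n_i}=t_{n_i}^*/i$, and $t_n=0$ for other $n$, would contradict (a). Now~\eqref{eq:lower} and~\eqref{cov} give
$$
\varepsilon^2nt_n^*\le C\,\Var(T)\big(1-\Corr(T_0,T_{\varepsilon t_n^*})\big),
$$
and (b) holds with $\alpha=\varepsilon$.

Assume (b), and let $t_n=o(t_n^*)$. By~\eqref{cov} and the monotonicity of $I$, there is $\beta>0$ such that for large $n$
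$$
\beta nt_n^*\le\int_0^{\min\{\alpha t_n^*,1\}}I(s)\,ds\le t_nI(0)+\alpha t_n^*I(t_n).
$$
Since $I(0)\le Cn$, we get $I(t_n)\ge\beta n/(2\alpha)$ for large $n$. As $t_n\to0$, Lemma~\ref{lem:upper}(b) with $\varepsilon=\beta/(4\alpha)$ yields the lower bound in (a). \qed

\appendix

\section{Appendix: Distributions with a supercritical atom}

Here we prove Proposition~\ref{prop:super}. Extend the weights to $\Z^d$, call a vertex open if its weight is $b$, and write $v\to w$ if there is a path of open vertices from $v$ to $w$. By assumption, $\vartheta:=\P(0\to\infty)>0$. For $v$ in the positive orthant, let $D_v$ be the event that $v$ is reached by an open path from the hyperplane $\{x_1+\dots+x_d=0\}$. By reflection, $\P(D_v)\ge\vartheta$.

We use the shape theorem for the coupled region of supercritical oriented site percolation; see~\cite[Theorem 1]{HS22}. It provides a non-empty open cone $\mathcal C$ in the positive orthant with the following property: almost surely on $\{0\to\infty\}$, there are only finitely many $v\in\mathcal C\cap\Z^d$ for which $D_v$ occurs but $0\to v$ does not. By Harris' inequality, $\P(\{0\to\infty\}\cap D_v)\ge\vartheta^2$. Hence $\P(0\to v)\ge\vartheta^2/2$ for all but finitely many $v\in\mathcal C\cap\Z^d$.

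The same holds for the images of $\mathcal C$ under cyclic permutations of the coordinates. The $d$ cyclic permutations of a vector add up to a multiple of $(1,\dots,1)$. So every distant lattice point $v$ in a sufficiently narrow cone around the diagonal is a sum of $d$ distant lattice points, one from each of these cones. By Harris' inequality again, $\P(0\to v)\ge(\vartheta^2/2)^d$ for such $v$.

It follows that there is $\varepsilon>0$ such that, for large $n$, all $v$ within distance $\varepsilon n$ of $\mathbf n/2$ satisfy $\P(0\to v\to\mathbf n)\ge\varepsilon$. An open path from $0$ to $\mathbf n$ is a geodesic, so $\P(v\in\pi_0)\ge\varepsilon$ for these $v$. By monotonicity in $t$,
$$
\E[|\pi_0\cap\pi_t|]\ge\E[|\pi_0\cap\pi_1|]=\sum_{v\in V}\P(v\in\pi_0)^2\ge cn^d.
$$
Small values of $n$ are covered by decreasing $c$, since $0\in\pi_0$.

The conclusion of Theorem~\ref{thm:main}(ii), with $t=1$ and $\alpha=n/(2\Var(T))$, would bound $\E[|\pi_0\cap\pi_1|]$ by $C\,\Var(T)$. The weights are bounded, so $\Var(T)\le Cn$ by~\eqref{cov} and Lemma~\ref{lem:upper}(a). As $d\ge2$, this is a contradiction. \qed

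\end{document}
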